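\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mr}{\textsc{mr}}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\unc}{uncov}
\DeclareMathOperator{\unr}{unreach}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{Universal Clustering: Optimal Bounds for Each Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A universal clustering algorithm chooses $k$ centers before it learns which clients will appear. It is an $(\alpha,\beta)$-approximation if its cost on every subset $C'$ of the clients is at most $\alpha\cdot\opt(C')+\beta\cdot\mr$, where $\mr$ is the minimum regret. Ganesh, Maggs and Panigrahi gave an $(O(p),O(p^2))$-approximation for the $\ell_p$ objective, and showed that achieving $\alpha<3$ or $\beta<2$ is NP-hard.

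We remove the dependence on $p$ and determine the approximation threshold of each parameter. For every finite $p\ge1$ we give a $(12,12)$-approximation, a $(3+\eps,O(1/\eps))$-approximation and an $(O(1/\eps^2),3+\eps)$-approximation. We also prove that $\beta<3$ is NP-hard for every finite $p$, whatever the value of $\alpha$. Thus both thresholds equal $3$ for $k$-median, $k$-means and all other finite $p$. For $k$-center they are $3$ and $2$, and one algorithm attains both. The main tool is an algorithm for clustering with arbitrary monotone client costs that loses a factor of $3$ in distance and $1+\eps$ in cost.
\end{abstract}

\section{Introduction}

In universal approximation, a solution is fixed in advance and is then evaluated on a subset of the input chosen by an adversary. Consider a health authority that must site $k$ clinics. It knows where every resident lives, but not who will need care, and it would like the clinics to be well placed in any event.

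Ganesh, Maggs and Panigrahi~\cite{GMP} introduced this model for clustering. They observed that no solution need be within a bounded factor of the optimum on all subsets. They therefore allowed an additive term proportional to the \emph{minimum regret}, which is the smallest worst-case additive error of any solution. This gives a guarantee with two parameters. Their upper and lower bounds for each parameter are far apart, and for $\ell_p$ objectives the gaps grow with $p$. This paper closes the gap for each parameter separately.

\subsection{Problem Definitions and Results}

The input is a finite metric $d$ on a set $C$ of clients and a set $F$ of possible centers, and an integer $k\ge1$. Several clients may share a location. We write $c_{ij}=d(i,j)$ and $x^+=\max\{x,0\}$. A \emph{solution} is a nonempty set $S\subseteq F$ with $|S|\le k$, and a \emph{realization} is a set $C'\subseteq C$. In \emph{$\ell_p$-clustering} the cost is
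\[
S(C')=\Big(\sum_{j\in C'}d(j,S)^p\Big)^{1/p}.
\]
The cases $p=1,2,\infty$ are $k$-median, $k$-means and $k$-center. Let
\[
\opt(C')=\min_S S(C'),\qquad \mr=\min_S\max_{C'}\,[S(C')-\opt(C')].
\]
A solution $S$ is an \emph{$(\alpha,\beta)$-approximation} if $S(C')\le\alpha\cdot\opt(C')+\beta\cdot\mr$ for every realization $C'$. All our algorithms are deterministic and run in polynomial time for fixed $p$ and $\eps$. Constants hidden by $O(\cdot)$ are absolute.

\begin{theorem}\label{thm:main}
For every $1\le p<\infty$ and $0<\eps<1$, universal $\ell_p$-clustering has algorithms with each of the guarantees
\[
(3+\eps,\,O(1/\eps)),\qquad (12,\,12),\qquad (O(1/\eps^2),\,3+\eps).
\]
Universal $k$-median has a $(3,9.5)$-approximation and an $(18+\eps,3+\eps)$-approximation. Universal $k$-means has a $(6,9.3)$-approximation, and universal $k$-center has a $(3,2)$-approximation.
\end{theorem}

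The table compares these bounds with the best earlier ones that we know of.
\begin{center}
\begin{tabular}{lll}
Objective & Earlier work & This paper\\ \hline
$k$-median & $(27,49)$~\cite{GMP}; $(20.6,38)$ using~\cite{Deng} & $(3,9.5)$; $(18+\eps,3+\eps)$\\
$k$-means & $(108,412)$~\cite{GMP} & $(6,9.3)$\\
$\ell_p$-clustering & $(54p,103p^2)$~\cite{GMP} & $(12,12)$; either parameter $3+\eps$\\
$k$-center & $(3,3)$~\cite{GMP} & $(3,2)$
\end{tabular}
\end{center}

\paragraph{Universal Clustering with Fixed Clients.}
In this variant a set $C_f\subseteq C$ is given, and only supersets of $C_f$ count as realizations, both in the definition of $\mr$ and in the guarantee. The bounds in~\cite{GMP} are $(O(p^2),O(p^2))$ in general and $(148+\eps,60)$ for $k$-median. Here too the dependence on $p$ is unnecessary.

\begin{theorem}\label{thm:fixed}
For every $1\le p<\infty$, universal $\ell_p$-clustering with fixed clients has a $(108,36)$-approximation. For $k$-median there is a $(27+\eps,12+\eps)$-approximation.
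\end{theorem}

\paragraph{Hardness Results.}
For all $1\le p\le\infty$, it is NP-hard to achieve $\alpha<3$ with any $\beta$, or $\beta<2$ with any $\alpha$~\cite[Theorem 3]{GMP}. One might therefore hope for a $(3,2)$-approximation for every objective. We show that, unless P${}={}$NP, it exists only for $k$-center.

\begin{theorem}\label{thm:hard}
Let $1\le p<\infty$ and $\beta<3$. Unless P${}={}$NP, there is no polynomial-time $(\alpha,\beta)$-approximation for universal $\ell_p$-clustering, for any $\alpha$.
\end{theorem}

Assuming P${}\ne{}$NP, the infimum of the achievable values of $\alpha$ is therefore $3$ for all $p$. The infimum for $\beta$ is $3$ when $p<\infty$ and $2$ when $p=\infty$. For finite $p$, we do not know whether a single algorithm can approach both infima.

\subsection{Techniques}

We use the two-step framework of~\cite{GMP}. First give each client a \emph{discount}, a distance that it may travel for free. Then choose centers so that little is paid beyond the discounts. The second step in~\cite{GMP} inflates the discounts by a factor of $9$. We reduce this factor to $3$.

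To do so, we turn the discounted problem into a covering problem whose demands are ordered by radius. The primal-dual method of Jain and Vazirani~\cite{JV} gives one solution with too many centers and one with too few. We move from one to the other while holding one unpaid center open, a device taken from Cohen-Addad et al.~\cite{CGLSS}. This gives $k+1$ centers. To remove the extra one, we first guess the places where the optimum is expensive, in the spirit of Li and Svensson~\cite{LS}. Then there are two possibilities. Either the optimum can give up a center cheaply, possibly by replacing two centers with one that serves at triple distance, or a one-pass greedy algorithm opens exactly one center for each optimal center.

The discounts are chosen in two ways, and both start from a convexity inequality that makes the $\ell_p$ regret bound additive over clients. To optimize $\alpha$, we take the discounts from a linear program, as in~\cite{GMP}. We round the adversary's fractional strategies by independent sampling, so that the integrality loss affects only $\beta$. To optimize $\beta$, we put a price on each of the adversary's centers and derive the discounts from radii like those of Mettu and Plaxton~\cite{MP}. At the right price, the total price and the cost beyond the discounts can be charged to the minimum regret together.

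The hardness reduction is from hypergraph vertex cover. It has two kinds of clients. The first kind forces the algorithm to produce a vertex cover. The second forces that cover to beat the trivial approximation given by a maximal matching.

\subsection{Related Work}

Universal algorithms were studied earlier for the traveling salesman, Steiner tree and set cover problems~\cite{PB,JLNRS}, with purely multiplicative guarantees. For ordinary $k$-median, recent work gives ratios $2+\eps$~\cite{CGLSS,BGHLWZ}, and a preprint gives $1+2/\mathrm e+\eps$~\cite{OAI}. These cannot be applied directly here, since a $(1+\eps)$-approximation for the full client set need not satisfy any universal guarantee~\cite{GMP}.

A $(\gamma,\sigma)$-approximation for $k$-median with discounts $r_j$ finds a solution $S$ with $\sum_j(d(j,S)-\gamma r_j)^+\le\sigma\min_T\sum_j(d(j,T)-r_j)^+$. For equal discounts, Guha and Munagala~\cite{GM} obtained $(9,6)$ and Chakrabarty and Swamy~\cite{CS} obtained $(5,5+\eps)$. For arbitrary discounts, Deng~\cite{Deng} improved the $(9,6)$ bound of~\cite{GMP} to $(6.851,5.479)$. Substituting this into the analysis of~\cite{GMP} gives the entry $(20.6,38)$ in the table. Our Lemma~\ref{lem:costs} gives $(3,3+\eps)$.

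The same lemma gives a $3$-approximation for priority $k$-supplier with outliers, if the number of outliers may be exceeded by a factor $1+\eps$. Without that violation, Chekuri and Song~\cite{ChS} obtain the factor $1+3\sqrt3$, improving on Bajpai et al.~\cite{BCCN}.

\medskip\noindent\textbf{Roadmap.}
Sections~\ref{sec:alpha}, \ref{sec:beta} and~\ref{sec:center} prove Theorem~\ref{thm:main}. Section~\ref{sec:fixed} proves Theorem~\ref{thm:fixed}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. The algorithm for clustering with discounts is in Appendix~\ref{app}.

\section{Universal $\ell_p$-Clustering with Optimal $\alpha$}\label{sec:alpha}

Fix $1\le p<\infty$ and a parameter $\theta\in(0,1)$. Throughout the paper, let
\[
g=\theta^{-(1-1/p)},\qquad h=(1-\theta)^{-(1-1/p)},\qquad \kappa=\frac{\mathrm e}{\mathrm e-1}<1.582 .
\]
Then $1\le g\le1/\theta$ and $1\le h\le1/(1-\theta)$. For $k$-median, $g=h=1$. The result of this section is the following.

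\begin{theorem}\label{thm:alpha}
For every $\eps>0$, universal $\ell_p$-clustering has an $(\alpha,\beta)$-approximation with $\alpha=3g^2$ and $\beta=3h\,(\kappa(1+\eps+g^p))^{1/p}$.
\end{theorem}

\paragraph{Clustering with Discounts.}
The rounding step uses the next lemma, which is proved in Appendix~\ref{app}. A discount $r_j$ corresponds to the cost function $\phi_j(x)=(x^p-r_j^p)^+$.

\begin{lemma}\label{lem:costs}
Let $\phi_j:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$, for $j\in C$, be nondecreasing functions whose values $\phi_j(c_{ij})$ are given rationals. For every fixed $\eps>0$, a polynomial-time algorithm finds a solution $S$ such that, for every solution $T$,
\[
\sum_j\phi_j\big(d(j,S)/3\big)\le(1+\eps)\sum_j\phi_j\big(d(j,T)\big).
\]
\end{lemma}

\paragraph{An Additive Form of the Regret Bound.}
Let $M$ be a solution of minimum regret, and put $m_j=d(j,M)$ and $R=(h\cdot\mr)^p$. By convexity, for $x,y\ge0$,
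\begin{equation}\label{eq:convex}
(x+y)^p\le\theta\Big(\frac x\theta\Big)^p+(1-\theta)\Big(\frac y{1-\theta}\Big)^p=g^px^p+h^py^p .
\end{equation}
Every solution $T$ and realization $C'$ satisfy $M(C')\le T(C')+\mr$. Hence
\begin{equation}\label{eq:lin}
\sum_{j\in C'}\big(m_j^p-g^pd(j,T)^p\big)\le R .
\end{equation}
When there are no fixed clients, we can let $C'$ consist of the clients whose terms are positive, and so
\begin{equation}\label{eq:pos}
\sum_{j\in C}\big(m_j^p-g^pd(j,T)^p\big)^+\le R .
\end{equation}
In the other direction, $S$ is an $(\alpha,\beta)$-approximation whenever $S(C')^p\le(\alpha\cdot\opt(C'))^p+(\beta\cdot\mr)^p$ for all $C'$.

\paragraph{Precision.}
We scale the distances to be integers, so every cost is $0$ or at least $1$. A guarantee $S(C')\le\alpha\cdot\opt(C')+\beta\cdot\mr+\xi$ with $\xi<1$ then implies an $(\alpha/(1-\xi),\beta/(1-\xi))$-approximation. It therefore suffices to compute irrational coefficients to polynomially many bits. We suppress the resulting factor, which is arbitrarily close to $1$. The bounds in Theorems~\ref{thm:main} and~\ref{thm:fixed} leave room for it wherever it occurs. In particular, the guarantees $(3,9.5)$ and $(6,9.3)$ use only rational arithmetic.

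\subsection{Fractional Algorithm}

Let $\mathcal Z$ be the polytope of partial fractional assignments. It consists of all $z\in\mathbb R_{\ge0}^{F\times C}$ such that $\sum_iz_{ij}\le1$ for each $j$, and $z_{ij}\le x_i$ for all $i,j$ and some $x\ge0$ with $\sum_ix_i=k$. Let $\mathcal Y\subseteq\mathcal Z$ be the face where $\sum_iz_{ij}=1$ for all $j$. For a vector $v\in\mathbb R^C$, define its regret against a fractional adversary as
\[
G(v)=\max_{z\in\mathcal Z}\ \sum_{i,j}z_{ij}\,(v_j-g^pc_{ij}^p).
\]
We write $m^p$ for the vector $(m_j^p)_{j\in C}$.

\begin{lemma}\label{lem:sample}
$G(m^p)\le\kappa R$.
\end{lemma}
\begin{proof}
Fix $z\in\mathcal Z$ and a corresponding $x$. Let $T$ consist of $k$ independent samples from the distribution $x/k$. For any client $j$ and any $X\subseteq F$,
\[
\Pr[T\cap X\ne\emptyset]\ge1-\mathrm e^{-x(X)}\ge\frac1\kappa\min\{1,x(X)\}\ge\frac1\kappa\sum_{i\in X}z_{ij}.
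\]
Apply this to $X=\{i:m_j^p-g^pc_{ij}^p>s\}$ and integrate over $s>0$. This gives
\[
\mathbb E\big[(m_j^p-g^pd(j,T)^p)^+\big]\ge\frac1\kappa\sum_iz_{ij}(m_j^p-g^pc_{ij}^p)^+ .
\]
Now sum over $j$ and use~\eqref{eq:pos}.
\end{proof}

\begin{lemma}\label{lem:frac}
In polynomial time we can find $v\in\mathbb R_{\ge0}^C$ such that
\begin{enumerate}
\item[(a)] $\sum_{j\in C'}v_j\le g^p\opt(C')^p+\kappa R$ for every realization $C'$, and
\item[(b)] $\sum_j(m_j^p-g^pv_j)^+\le\kappa R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y\in\mathcal Y$, let $v_j(y)=\sum_iy_{ij}c_{ij}^p$. Choose $y$ to minimize $G(v(y))$, and put $v=v(y)$. Replacing the program that defines $G$ by its dual turns this into one linear program of polynomial size.

The assignment given by $M$ is a candidate for $y$, so $G(v)\le G(m^p)\le\kappa R$. To get (a), evaluate the objective of $G(v)$ at the optimal integral assignment of $C'$. To get (b), evaluate the objective of $G(m^p)$ at the restriction of $y$ to the clients with $m_j^p>g^pv_j$.
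\end{proof}

\subsection{Rounding Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Take $v$ from Lemma~\ref{lem:frac}, and run Lemma~\ref{lem:costs} with $\phi_j(x)=(x^p-g^pv_j)^+$. By (b), its output $S$ has $\sum_j\phi_j(d(j,S)/3)\le(1+\eps)\kappa R$. By (a), every realization satisfies
\[
\big(S(C')/3\big)^p\le g^p\sum_{j\in C'}v_j+(1+\eps)\kappa R\le g^{2p}\opt(C')^p+\kappa(1+\eps+g^p)R.\qedhere
\]
\end{proof}

Four of the bounds in Theorem~\ref{thm:main} follow by choosing the parameters.
\begin{itemize}
\item If $\theta=(1+\eps/4)^{-1/2}$, then $\alpha\le3+3\eps/4$ and $\beta\le9\kappa gh=O(1/\eps)$.
\item If $\theta=1/2$, then $g^p=h^p=2^{p-1}$. So $\alpha=12\cdot4^{-1/p}<12$ and $\beta^p\le12^p(1+\eps)\kappa/2$, which is less than $12^p$ for $\eps=1/4$.
\item If $p=2$, $\theta=1/2$ and $\eps=0.01$, then $\alpha=6$ and $\beta=\sqrt{18\kappa(3+\eps)}<9.3$.
\item If $p=1$ and $\eps=0.001$, then $\alpha=3$ and $\beta=3\kappa(2+\eps)<9.5$.
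\end{itemize}

\section{Universal $\ell_p$-Clustering with Optimal $\beta$}\label{sec:beta}

The preceding proof pays for the minimum regret twice, once in each part of Lemma~\ref{lem:frac}. With different discounts we pay only once. Let $b=(h^p+(2g)^p)^{1/p}$.

\begin{theorem}\label{thm:beta}
For every $\eps>0$, universal $\ell_p$-clustering has a $(6gb+\eps,\ 3h^2+\eps)$-approximation.
\end{theorem}

For $p=1$ this is $(18+\eps,3+\eps)$. In general $b\le h+2g$, so $\theta=\Theta(\eps)$ gives $(O(1/\eps^2),3+\eps)$.

\subsection{Choosing the Discounts}

Write $\hat d=2g\cdot d$ and $\hat c_{ij}=2g\cdot c_{ij}$, and note that $\hat d\ge d$. For $i\in F$ and $D\ge0$, define
\[
\psi_i(D)=\sum_{j:\ \hat c_{ij}<D/2}\big((D-\hat c_{ij})^p-\hat c_{ij}^{\,p}\big).
\]
This function is continuous and unbounded, starts at $0$, and is strictly increasing once it is positive. So for each \emph{price} $\lambda>0$ there is a unique $D_i(\lambda)$ with $\psi_i(D_i(\lambda))=\lambda$. The discount of client $j$ at this price is
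\[
r_j(\lambda)=\min_{i\in F}\big(D_i(\lambda)+\hat c_{ij}\big).
\]
Both $D_i$ and $r_j$ increase with $\lambda$. We first bound what an adversary can gain against the discounts.

\begin{lemma}\label{lem:upper}
Every solution $T$ satisfies $\sum_j\big(r_j(\lambda)^p-b^p\hat d(j,T)^p\big)^+\le h^pk\lambda$.
\end{lemma}
\begin{proof}
Let $i$ be the center of $T$ nearest to $j$. Write $D=D_i(\lambda)$ and $x=\hat c_{ij}$, so that $r_j(\lambda)\le D+x$. If $x\ge D/2$, then $r_j(\lambda)\le x+2x$, and~\eqref{eq:convex} gives $r_j(\lambda)^p\le b^px^p$. Otherwise, apply~\eqref{eq:convex} to $D+x=2x+(D-x)$ to get
\[
r_j(\lambda)^p-b^px^p\le h^p\big((D-x)^p-x^p\big).
\]
Hence the clients served by $i$ contribute at most $h^p\psi_i(D)=h^p\lambda$.
\end{proof}

Next we construct an adversary for $M$. This construction is used only in the analysis. Call $i\in F$ \emph{active} at price $\lambda$ if $d(i,M)>D_i(\lambda)$. Scan the active centers in nondecreasing order of $D_i=D_i(\lambda)$. Keep $i$ if its $\hat d$-distance from every center kept so far exceeds $D_i$. The set $N(\lambda)$ of kept centers has two properties:
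\begin{enumerate}
\item[(N1)] Distinct $u,u'\in N(\lambda)$ satisfy $\hat d(u,u')>\max\{D_u,D_{u'}\}$.
\item[(N2)] For every active $i$, some $u\in N(\lambda)$ has $D_u\le D_i$ and $\hat d(i,u)\le D_i$.
\end{enumerate}

\begin{lemma}\label{lem:lower}
If $\lambda\le\lambda'$ and $|N(\lambda')|\le k$, then
\[
\min\{k,|N(\lambda)|\}\cdot\lambda+\sum_j\big(m_j^p-r_j(\lambda')^p\big)^+\le R .
\]
\end{lemma}
\begin{proof}
Use $D_i,r_j,N$ for the quantities at $\lambda$, and primes for those at $\lambda'$. Each $v\in N'$ is also active at $\lambda$. By (N2), it has a member of $N$ within $\hat d$-distance $D_v\le D'_v$. Choose $T\subseteq N$ of size $\min\{k,|N|\}$ that contains such a member for every $v\in N'$. Put $t_j=d(j,T)$.

\emph{Claim 1: if $m_j>r'_j$, then $gt_j\le r'_j$.} Choose $i$ with $r'_j=D'_i+\hat c_{ij}$. Then $d(i,M)\ge m_j-c_{ij}>D'_i$, so $i$ is active at $\lambda'$. By (N2), some $v\in N'$ has $D'_v\le D'_i$ and $\hat d(i,v)\le D'_i$. Therefore
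\[
2gt_j=\hat d(j,T)\le\hat c_{ij}+2D'_i\le2r'_j .
\]
In particular, if $T$ is empty then no client has $m_j>r'_j$, and the lemma is trivial. So assume that $T$ is a solution.

\emph{Claim 2: if $u\in T$ and $\hat c_{uj}<D_u/2$, then $\min\{m_j,r'_j\}\ge D_u-\hat c_{uj}$.} As $u$ is active, $m_j\ge d(u,M)-c_{uj}>D_u-\hat c_{uj}$. As $r'_j\ge r_j$, it remains to exclude a center $i$ with $D_i+\hat c_{ij}<D_u-\hat c_{uj}$. Such a center has $D_i+\hat d(i,u)<D_u$. Hence $d(i,M)>D_u-\hat d(i,u)>D_i$, and $i$ is active at $\lambda$. By (N2), some $u'\in N$ has $D_{u'}\le D_i<D_u$ and $\hat d(u,u')\le\hat d(u,i)+D_i<D_u$. This contradicts (N1).

By Claim 1, every client satisfies
\[
(m_j^p-g^pt_j^p)^+=\big(m_j^p-(r'_j)^p\big)^++\big(\min\{m_j,r'_j\}^p-g^pt_j^p\big)^+ .
\]
The sets $\{j:\hat c_{uj}<D_u/2\}$, for $u\in T$, are disjoint by (N1). A client in the set of $u$ has $gt_j\le\hat c_{uj}$, so by Claim 2 its last term is at least $(D_u-\hat c_{uj})^p-\hat c_{uj}^{\,p}$. The last terms therefore add up to at least $\sum_{u\in T}\psi_u(D_u)=|T|\lambda$. The left sides add up to at most $R$ by~\eqref{eq:pos}.
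\end{proof}

\subsection{Choosing the Centers}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Let $\delta>0$ and $\lambda_0>0$ be small. Consider the prices $\lambda_\ell=\lambda_0(1+\delta)^\ell$, up to the first one that is at least $\max_i\psi_i(\Delta)$, where $\Delta$ is the diameter. At each price $\lambda$, run Lemma~\ref{lem:costs} with accuracy $\delta$ and $\phi_j(x)=(x^p-r_j(\lambda)^p)^+$. Give its output $S$ the score
\[
\sigma=h^pk\lambda+\sum_j\big((d(j,S)/3)^p-r_j(\lambda)^p\big)^+ .
\]
Return the solution with the smallest score. Lemma~\ref{lem:upper}, applied to an optimal solution for $C'$, gives
\[
\big(S(C')/3\big)^p\le(2gb)^p\,\opt(C')^p+\sigma\qquad\text{for every }C'.
\]

It remains to bound the smallest score. No center is active at the last price, so there is a least $\ell$ with $|N(\lambda_\ell)|\le k$. If $\ell>0$, Lemma~\ref{lem:lower} for the pair $\lambda_{\ell-1},\lambda_\ell$ shows that the score at $\lambda_\ell$ is at most
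\[
(1+\delta)\Big(h^pk\lambda_{\ell-1}+\sum_j\big(m_j^p-r_j(\lambda_\ell)^p\big)^+\Big)\le(1+\delta)h^pR .
\]
If $\ell=0$, the lemma with $\lambda=\lambda'=\lambda_0$ bounds the score by $h^pk\lambda_0+(1+\delta)R$. In both cases,
\[
S(C')\le6gb\cdot\opt(C')+3(1+\delta)h^2\cdot\mr+3h(k\lambda_0)^{1/p}.
\]
Choose $\lambda_0$ so that the last term is a small constant, and absorb it as in the paragraph on precision. The number of prices is then polynomial.
\end{proof}

\section{Universal $k$-Center}\label{sec:center}

For $k$-center, only a small change to the greedy algorithm of~\cite{GMP} is needed: we lower the distance at which it opens a new center.

\begin{theorem}
Universal $k$-center has a $(3,2)$-approximation.
\end{theorem}
\begin{proof}
Let $\rho_j=d(j,F)$. Given $r\ge0$, scan the clients in nondecreasing order of $\rho_j$. If no open center is within $3\rho_j+2r$ of $j$, open the center nearest to $j$. Try the values $r=c_{ij}-\rho_j$ in increasing order, and return the first output with at most $k$ centers.

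Let $M$ have minimum regret, and put $r^*=\max_j(d(j,M)-\rho_j)$. This is one of the values tried, and realizations with a single client show that $r^*\le\mr$. In the run with $r=r^*$, suppose that $j$ opens $i$, and that a later client $j'$ is served by the same center of $M$ as $j$. Then
\[
d(j',i)\le d(j',M)+d(j,M)+\rho_j\le3\rho_{j'}+2r^*,
\]
so $j'$ opens nothing. This run therefore opens at most $k$ centers, and the algorithm stops with $r\le\mr$. Since $\opt(C')\ge\max_{j\in C'}\rho_j$, its cost is at most $3\cdot\opt(C')+2\cdot\mr$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Universal $\ell_p$-Clustering with Fixed Clients}\label{sec:fixed}

With fixed clients, \eqref{eq:lin} still holds for every realization $C'\supseteq C_f$. The proof of Lemma~\ref{lem:sample} fails, because the sampled centers may all be far from a fixed client. We replace it with the following existence statement, which is proved in Appendix~\ref{app}. It extends the integrality gap bound of Archer, Rajagopalan and Shmoys~\cite{ARS} to general costs.

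\begin{lemma}\label{lem:gap}
For every $y\in\mathcal Y$ and all nondecreasing $\phi_j:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$, some solution $T$ satisfies $\sum_j\phi_j(d(j,T)/3)\le\sum_{i,j}y_{ij}\phi_j(c_{ij})$.
\end{lemma}

\subsection{Finding a Fractional Solution}

Let $\gamma=3g$. Let $\mathcal Z_f$ be the face of $\mathcal Z$ where every fixed client is fully assigned, and define
\[
G_f(v)=\max_{z\in\mathcal Z_f}\ \sum_{i,j}z_{ij}(v_j-\gamma^pc_{ij}^p).
\]

\begin{lemma}\label{lem:fracfixed}
In polynomial time we can find $v\in\mathbb R_{\ge0}^C$ such that
\begin{enumerate}
\item[(a)] $\sum_{j\in C'}v_j\le\gamma^p\opt(C')^p+R$ for every realization $C'$, and
\item[(b)] $\sum_{j\in C_f}m_j^p+\sum_{j\notin C_f}(m_j^p-\gamma^pv_j)^+\le R+\gamma^p\sum_{j\in C_f}v_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $G_f(m^p)\le R$. Given $z\in\mathcal Z_f$, extend it to $y\in\mathcal Y$ with $y\ge z$. This is possible because $k\ge1$. Let $\phi_j(x)=\gamma^px^p$ for $j\in C_f$, and $\phi_j(x)=\min\{m_j^p,\gamma^px^p\}$ otherwise. With $T$ from Lemma~\ref{lem:gap},
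\[
\sum_{i,j}z_{ij}(m_j^p-\gamma^pc_{ij}^p)\le\sum_{i,j}y_{ij}\big(m_j^p-\phi_j(c_{ij})\big)\le\sum_j\big(m_j^p-\phi_j(d(j,T)/3)\big).
\]
The last sum is the left side of~\eqref{eq:lin} for $C'=C_f\cup\{j:m_j>g\,d(j,T)\}$, so it is at most $R$.

Now choose $y\in\mathcal Y$ to minimize $G_f(v(y))$, as in Lemma~\ref{lem:frac}, and put $v=v(y)$. Then $G_f(v)\le R$, which gives (a). For (b), evaluate the objective of $G_f(m^p)$ at the restriction of $y$ to $C_f\cup\{j:m_j^p>\gamma^pv_j\}$.
\end{proof}

\subsection{Rounding the Fractional Solution}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Run Lemma~\ref{lem:costs} with $\phi_j(x)=x^p$ for $j\in C_f$ and $\phi_j(x)=(x^p-\gamma^pv_j)^+$ otherwise. By Lemma~\ref{lem:fracfixed}, the output $S$ satisfies, for every realization $C'$,
\begin{align*}
\big(S(C')/3\big)^p&\le(1+\eps)\Big(R+\gamma^p\sum_{j\in C_f}v_j\Big)+\gamma^p\sum_{j\in C'\setminus C_f}v_j\\
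&\le(1+\eps)\big(\gamma^{2p}\opt(C')^p+(1+\gamma^p)R\big).
\end{align*}
For $p=1$ this gives $\alpha=27(1+\eps)$ and $\beta=12(1+\eps)$. For general $p$, taking $\theta=\eps=1/2$ gives $\alpha^p=\frac38\cdot108^p$ and $\beta^p\le\frac34\cdot36^p$.
\end{proof}

\section{Hardness of Approximating $\beta$}\label{sec:hard}

The reduction starts from the following theorem.

\begin{theorem}[Dinur, Guruswami, Khot and Regev~\cite{DGKR}]\label{thm:dgkr}
For every $q\ge3$, it is NP-hard to approximate minimum vertex cover in $q$-uniform hypergraphs within any constant factor less than $q-1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose there is an $(\alpha,\beta)$-approximation with $\beta<3$. Choose $\delta\in(0,1)$ such that
\begin{equation}\label{eq:delta}
\beta^p(1+\delta)<3^p(1-\delta)^2 .
\end{equation}
Choose an integer $L\ge6^p/\delta$, a multiple $q$ of $L$ with $q\ge4L/\delta$, and positive integers $W,W'$ with $(1-\delta)2^pW\le W'\le2^pW$. Let $H$ be a $q$-uniform hypergraph with a minimum vertex cover $K$ of size $k$. We will find a vertex cover of size at most $(q-2)k$, which implies P${}={}$NP by Theorem~\ref{thm:dgkr}.

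\emph{The instance.} Take a maximal matching of $H$, with $n\le k$ hyperedges. Split each of these into $L$ equal blocks, numbered $1,\dots,L$. Given an index $t$, call each matching edge with its $t$th block removed a \emph{group}. The groups are disjoint and have size $q-q/L$. Every matching edge meets $K$, so its group misses $K$ for at most one value of $t$. Hence, for some $t$, at most $k/L$ groups miss $K$. By trying all $k$ and $t$ and keeping the smallest cover found, we may assume that these values are known.

Build a graph with three kinds of nodes:
\begin{itemize}
\item the vertices of $H$, which hold no clients;
\item for each hyperedge of $H$, $k$ \emph{edge nodes}, each holding $W$ clients and joined to every vertex of the hyperedge by a link of length $2$;
\item for each group, one \emph{hub}, holding $W'$ clients and joined to every vertex of the group by a link of length $1$.
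\end{itemize}
Every node is a possible center, and $k$ centers may be opened. The metric is the shortest-path distance, truncated at $6$.

\emph{The minimum regret is small.} View $K$ as a solution, and compare it with any solution $T$. Each edge node is at distance $2$ from $K$, and is closer to $T$ only if it belongs to $T$. Each hub whose group meets $K$ is at distance $1$ from $K$, and again is closer to $T$ only if it belongs to $T$. There are at most $k/L$ other hubs. The triangle inequality for the $\ell_p$ norm gives
\begin{equation}\label{eq:small}
\mr^p\le\max_T\sum_j\big((d(j,K)-d(j,T))^+\big)^p\le2^pWk+\frac kL\,6^pW'\le(1+\delta)2^pWk .
\end{equation}
Let $S$ be the algorithm's solution. A realization $C'$ supported on at most $k$ nodes has $\opt(C')=0$. By~\eqref{eq:delta} and~\eqref{eq:small}, it satisfies
\begin{equation}\label{eq:test}
S(C')^p<(1-\delta)^2\,6^pWk .
\end{equation}

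\emph{Extracting a cover.} Form a set $X$ of vertices as follows. For an edge node in $S$, include its hyperedge. For a hub or a group vertex in $S$, include the whole group. For any other vertex in $S$, include that vertex. Every vertex outside $X$ is at distance at least $4$ from $S$. If some hyperedge missed $X$, its $k$ edge nodes would all be at distance $6$ from $S$, and their clients would violate~\eqref{eq:test}. So $X$ is a vertex cover.

Let $n'$ be the number of groups for which $S$ contains the hub or a group vertex. Then $|X|\le qk-n'q/L$. The other $n-n'\le k$ hubs are at distance at least $3$ from $S$. Applying~\eqref{eq:test} to their clients gives $3^pW'(n-n')<(1-\delta)^26^pWk$, and so $n-n'<(1-\delta)k$.

If $n'\ge\delta k/2$, then $|X|\le qk-q\delta k/(2L)\le(q-2)k$. Otherwise $n<(1-\delta/2)k$, and the vertices of the maximal matching form a cover of size $qn\le(q-2)k$.
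\end{proof}

\section{Future Directions}

We have determined the threshold of each parameter, but for finite $p$ we have not determined the trade-off between them. The main question left open is this: \emph{is there a $(3+\eps,3+\eps)$-approximation, even for $k$-median?} A negative answer would need a reduction that uses realizations of positive optimal cost, since Theorem~\ref{thm:beta} already handles those of zero optimal cost.

For $1<p<\infty$, our bound on one parameter grows as the other approaches $3$. We do not know whether $(3,O(1))$ is achievable in that range, as it is for $p=1$ and $p=\infty$. The optimal constants with fixed clients also remain open.

\begin{thebibliography}{99}

\bibitem{ANSW} S.~Ahmadian, A.~Norouzi-Fard, O.~Svensson, and J.~Ward. Better guarantees for $k$-means and Euclidean $k$-median by primal-dual algorithms. In \emph{FOCS}, 2017.

\bibitem{ARS} A.~Archer, R.~Rajagopalan, and D.~B. Shmoys. Lagrangian relaxation for the $k$-median problem: New insights and continuity properties. In \emph{ESA}, 2003.

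\bibitem{BCCN} T.~Bajpai, D.~Chakrabarty, C.~Chekuri, and M.~Negahbani. Revisiting priority $k$-center: Fairness and outliers. arXiv:2103.03337, 2021.

\bibitem{BGHLWZ} J.~Byrka, Y.~Guo, Y.~Hu, S.~Li, C.~Wan, and Z.~Wang. $k$-clustering via iterative randomized rounding. arXiv:2604.06046, 2026.

\bibitem{CS} D.~Chakrabarty and C.~Swamy. Approximation algorithms for minimum norm and ordered optimization problems. In \emph{STOC}, 2019.

\bibitem{CKMN} M.~Charikar, S.~Khuller, D.~M. Mount, and G.~Narasimhan. Algorithms for facility location problems with outliers. In \emph{SODA}, 2001.

\bibitem{ChS} C.~Chekuri and J.~Song. Colorful priority $k$-supplier. arXiv:2406.14984, 2024.

\bibitem{CGLSS} V.~Cohen-Addad, F.~Grandoni, E.~Lee, C.~Schwiegelshohn, and O.~Svensson. A $(2+\varepsilon)$-approximation algorithm for metric $k$-median. In \emph{STOC}, 2025. arXiv:2503.10972.

\bibitem{Deng} S.~Deng. On clustering with discounts. arXiv:2111.09505, 2021.

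\bibitem{DGKR} I.~Dinur, V.~Guruswami, S.~Khot, and O.~Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. \emph{SIAM J. Comput.}, 34(5), 2005. arXiv:cs/0304026.

\bibitem{GMP} A.~Ganesh, B.~M. Maggs, and D.~Panigrahi. Universal algorithms for clustering problems. In \emph{ICALP}, 2021; \emph{ACM Trans. Algorithms}, 2023. Bounds and numbering are quoted from arXiv:2105.02363.

\bibitem{GM} S.~Guha and K.~Munagala. Exceeding expectations and clustering uncertain data. In \emph{PODS}, 2009.

\bibitem{JV} K.~Jain and V.~V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. \emph{J. ACM}, 48(2), 2001.

\bibitem{JLNRS} L.~Jia, G.~Lin, G.~Noubir, R.~Rajaraman, and R.~Sundaram. Universal approximations for TSP, Steiner tree, and set cover. In \emph{STOC}, 2005.

\bibitem{LS} S.~Li and O.~Svensson. Approximating $k$-median via pseudo-approximation. In \emph{STOC}, 2013.

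\bibitem{MP} R.~R. Mettu and C.~G. Plaxton. The online median problem. \emph{SIAM J. Comput.}, 32(3), 2003.

\bibitem{OAI} OpenAI. The approximation threshold for metric $k$-median. Preprint, github.com/openai/math, September 2026.

\bibitem{PB} L.~K. Platzman and J.~J. Bartholdi, III. Spacefilling curves and the planar travelling salesman problem. \emph{J. ACM}, 36(4), 1989.

\end{thebibliography}

\appendix

\section{Algorithms for Clustering with Discounts}\label{app}

This appendix proves Lemmas~\ref{lem:costs} and~\ref{lem:gap}. Both reduce to a covering problem.

A \emph{demand} $e$ consists of a client $j$, a radius $\tau_e$ and a weight $w_e>0$. A center $i$ \emph{covers} $e$ if $c_{ij}\le\tau_e$, and \emph{reaches} $e$ if $c_{ij}\le3\tau_e$. Let $E$ be the set of demands, and let $E(X)$ be the set of demands covered by some center of $X\subseteq F$. Write $\unc(X)$ and $\unr(X)$ for the total weight that $X$ does not cover and does not reach, respectively. Order the demands by nondecreasing radius, breaking ties arbitrarily, and denote this order by $\preceq$.

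\begin{fact}\label{fact}
If $e'\preceq e$ and some center covers both, then every center that covers $e'$ reaches $e$.
\end{fact}
\begin{proof}
Its distance from the client of $e$ is at most $2\tau_{e'}+\tau_e\le3\tau_e$.
\end{proof}

Given the functions $\phi_j$, we create demands as follows. Let $\tau_1<\dots<\tau_s$ be the distinct distances from $j$ to the centers. For each $l<s$, give $j$ a demand of radius $\tau_l$ and weight $\phi_j(\tau_{l+1})-\phi_j(\tau_l)$, omitting it if this is $0$. Every demand is then covered by some center. Put $\Phi=\sum_j\phi_j(d(j,F))$. For every nonempty $S$,
\begin{equation}\label{eq:reduce}
\sum_j\phi_j(d(j,S))=\Phi+\unc(S),\qquad\sum_j\phi_j(d(j,S)/3)\le\Phi+\unr(S).
\end{equation}
The first statement is a telescoping sum. For the second, let $l$ be least with $d(j,S)\le3\tau_l$. The unreached demands of $j$ weigh $\phi_j(\tau_l)-\phi_j(\tau_1)$, and $\phi_j(d(j,S)/3)\le\phi_j(\tau_l)$. If a construction below ends with no center, we add an arbitrary one.

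\subsection{The Primal-Dual Algorithm}

In this setting the method of Jain and Vazirani~\cite{JV} takes a simple form. Given a price $\lambda\ge0$, process the demands in order and set
\[
a_e=\min\Big\{w_e,\ \min_{i\text{ covering }e}\Big(\lambda-\sum_{e'\in E(i),\ e'\prec e}a_{e'}\Big)\Big\}.
\]
Then $0\le a\le w$, and $a(E(i))\le\lambda$ for all $i$. Call $i$ \emph{tight} if $a(E(i))=\lambda$. Two centers \emph{conflict} if they are equal or both cover a demand with $a_e>0$. An \emph{independent set} is a set of tight centers in which no two distinct members conflict. An independent set $I$ has $a(E(I))=\lambda|I|$. At $\lambda=0$ all of $F$ is independent, and at $\lambda=w(E)+1$ no center is tight.

\begin{lemma}\label{lem:dual}
The values $a$ have the following properties.
\begin{enumerate}
\item[(a)] If every tight center conflicts with a member of $S$, then $S$ reaches every demand with $a_e<w_e$.
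\item[(b)] Let $x\in\mathbb R_{\ge0}^F$ have $\sum_ix_i\le\ell$, and let $x(e)$ be the sum of $x_i$ over the centers covering $e$. Then $a(E)-\ell\lambda\le\sum_ew_e(1-x(e))^+$. In particular, $a(E)-\ell\lambda\le\unc(T)$ whenever $|T|\le\ell$.
\item[(c)] The values $a,a'$ at prices $\lambda,\lambda'$ satisfy $\|a-a'\|_1\le2^{|E|}|\lambda-\lambda'|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $a_e<w_e$, some center $i$ covering $e$ is tight as soon as $e$ has been processed. So every $e'\in E(i)$ with $a_{e'}>0$ has $e'\preceq e$. A center in conflict with $i$ is either $i$ itself or covers such an $e'$. It reaches $e$ by Fact~\ref{fact}.

(b) We have $\sum_ea_ex(e)=\sum_ix_i\,a(E(i))\le\ell\lambda$, and $a_e(1-x(e))\le w_e(1-x(e))^+$.

(c) This follows by induction from $|a_e-a'_e|\le|\lambda-\lambda'|+\sum_{e'\prec e}|a_{e'}-a'_{e'}|$.
\end{proof}

The next proof uses maximum independent sets, as in~\cite{ARS}, and interpolates between two conflict graphs, as in~\cite{ANSW}.

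\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Let $x$ be the vector that certifies $y\in\mathcal Y$, and put $U=\sum_ew_e(1-x(e))^+$. Telescoping gives $\sum_{i,j}y_{ij}\phi_j(c_{ij})\ge\Phi+U$. By~\eqref{eq:reduce}, it suffices to find $T$ with $|T|\le k$ and $\unr(T)\le U$. We may assume $|F|>k$.

Let $\xi>0$. By bisection and Lemma~\ref{lem:dual}(c), there are prices $\lambda<\lambda'$ with $\|a-a'\|_1\le\xi$ such that an independent set of size $k$ exists at $\lambda$ but not at $\lambda'$. Let $V,V'$ be the two sets of tight centers, and put $\bar a_e=\min\{a_e,a'_e\}$. Form a graph on the disjoint union of $V$ and $V'$. Within each part, join centers that conflict at the corresponding price. Across the parts, join centers that cover a common demand with $\bar a_e>0$.

Start with the subgraph induced by $V$. Add the vertices of $V'$ one at a time, and then delete those of $V$ one at a time. Each step changes the independence number by at most one, so some subgraph in this sequence has independence number exactly $k$. Let $T$ be a maximum independent set of that subgraph.

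The subgraph contains all of $V$ or all of $V'$, and $T$ dominates it. By Lemma~\ref{lem:dual}(a), either all unreached demands have $w_e=a_e$, or all have $w_e=a'_e$. No two vertices of $T$ cover a common demand with $\bar a_e>0$, and each $u\in T$ has $\bar a(E(u))\ge\lambda-\xi$. With Lemma~\ref{lem:dual}(b) we get
\[
\unr(T)\le\bar a(E)-k(\lambda-\xi)+\xi\le U+(k+1)\xi .
\]
There are finitely many sets $T$, so letting $\xi\to0$ completes the proof.
\end{proof}

\subsection{An Algorithm with One Extra Center}

From now on, scale the weights to be integers. Since maximum independent sets are hard to find, we use maximal ones, together with one unpaid center as in~\cite{CGLSS}.

\begin{lemma}\label{lem:extra}
Given an integer $\ell\ge0$, we can find in polynomial time a set $S$ with $|S|\le\ell+1$ and $\unr(S)\le\min_{|T|\le\ell}\unc(T)$.
\end{lemma}
\begin{proof}
We may assume $|F|>\ell$. By bisection, find prices $\lambda<\lambda'$ and maximal independent sets $I,I'$ at these prices such that $|I|>\ell\ge|I'|$ and $\xi:=\|a-a'\|_1<1/2$. By Lemma~\ref{lem:dual}(c), polynomially many rounds suffice. Below, tightness and conflicts refer to $\lambda$.

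Start with $A=\emptyset$ and $B=I$, and proceed in two phases.
\begin{enumerate}
\item Take each $v\in I'$ in turn. While some $u\in B$ conflicts with $v$, perform the following step: delete $u$ from $B$, and then, for as long as possible, add to $B$ a tight center that conflicts with no member of $A\cup B\cup\{v\}$. When no such $u$ remains, add $v$ to $A$.
\item Once $A=I'$, delete the members of $B$, one per step.
\end{enumerate}
The centers added to $B$ do not conflict with the current $v$, so there are polynomially many steps. At all times $B$ is independent, and no member of $B$ conflicts with a member of $A$.

The quantity $|A|+|B|$ starts above $\ell$, ends at most $\ell$, and drops by at most one per step. Stop after a step at which it equals $\ell$. Return $S=A\cup B\cup\{v\}$ in the first phase, or $S=A\cup B$ in the second.

In the first phase, every tight center conflicts with a member of $S$, so all unreached demands have $w_e=a_e$. In the second phase, $S\supseteq I'$, so they all have $w_e=a'_e$. Also,
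\[
a(E(A\cup B))=a(E(A))+a(E(B))\ge(\lambda'|A|-\xi)+\lambda|B|\ge\ell\lambda-\xi .
\]
Therefore $\unr(S)\le a(E)-\ell\lambda+2\xi$. The lemma follows from Lemma~\ref{lem:dual}(b), because $2\xi<1$ and the weights are integers.
\end{proof}

\subsection{Removing the Extra Center}

Call an instance \emph{$\mu$-sparse for $K\subseteq F$} if $w(E(i)\setminus E(K))\le\mu$ for every $i\in F$.

\begin{lemma}\label{lem:sparse}
Suppose the instance is $\mu$-sparse for an unknown set $K$ with $|K|\le\ell$. Given $\mu$ and $\ell$, we can find in polynomial time a set $S$ with $|S|\le\ell$ and $\unr(S)\le\unc(K)+4\mu$.
\end{lemma}
\begin{proof}
Call $e\in E(f)$ \emph{early for $f$} if the demands of $E(f)$ that strictly precede $e$ weigh at most $2\mu$. We give a procedure for each of three cases. The algorithm runs all of them, with all choices of the centers named in Case 2, and keeps the best output of size at most $\ell$.

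\medskip\noindent\emph{Case 1: some $f\in K$ has $w(E(f))\le2\mu$.} Then $\unc(K\setminus\{f\})\le\unc(K)+2\mu$. Apply Lemma~\ref{lem:extra} with budget $\ell-1$.

\medskip\noindent\emph{Case 2: some center $u$ covers a demand that is early for $f$ and a demand that is early for $f'$, for distinct $f,f'\in K$.} (The two demands may coincide.) By Fact~\ref{fact}, $u$ reaches all of $E(\{f,f'\})$ except for weight at most $4\mu$. Delete $E(\{f,f'\})$, apply Lemma~\ref{lem:extra} with budget $\ell-2$, and add $u$. Comparing with $K\setminus\{f,f'\}$ gives the bound.

\medskip\noindent\emph{Case 3: neither of these holds.} We use a greedy algorithm, related to that of Charikar et al.~\cite{CKMN} for equal radii. It maintains a set $S$ of open centers, a set $P$ of \emph{pending} demands and a set of \emph{blocked} centers, all initially empty. The \emph{load} of a center $i$ is $w(P\cap E(i))$. Process each demand $e$ in order, as follows.
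\begin{enumerate}
\item If a blocked center covers $e$, discard $e$. Otherwise add $e$ to $P$.
\item If some load now exceeds $2\mu$, open a center $u$ of maximum load. Put $P_u=P\cap E(u)$ and remove $P_u$ from $P$. Block every center $i$ with $w(P_u\cap E(i))>\mu$.
\end{enumerate}
Between iterations all loads are at most $2\mu$, since a center opened in step 2 must cover $e$. Every discarded demand is reached by $S$, by Fact~\ref{fact}. So $\unr(S)\le w(P)$ at the end. By sparsity, each open center $u$ has $w(P_u\setminus E(K))\le\mu$.

We show by induction that the open centers $u$ can be matched to distinct centers $f_u\in K$ so that the following hold between iterations.
\begin{enumerate}
\item[(i)] A demand that has ever been pending is early for every member of $K$ that covers it.
\item[(ii)] For $u\in S$, the center $f_u$ is the only member of $K$ that covers a demand of $P_u$. It is blocked, and its load is at most $w(P_u\setminus E(K))$.
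\item[(iii)] Every processed demand that is covered by an unmatched member of $K$ is pending.
\end{enumerate}

Consider step 1, and suppose that an unmatched $f\in K$ covers $e$. By (iii), the earlier demands of $f$ are all pending. They weigh at most $2\mu$, so $e$ is early for $f$. Suppose that a blocked center $i$ also covers $e$. Then $i$ covers weight more than $\mu$ of some $P_u$, so it covers a demand of $P_u\cap E(K)$. By (i) and (ii), that demand is early for $f_u\ne f$. This is Case 2, a contradiction. Hence $e$ becomes pending, and (iii) is preserved. Conversely, matched centers are blocked, so any member of $K$ that covers a newly pending demand is unmatched. Thus (i) and (ii) are preserved too.

Now suppose that step 2 opens $u$. By (i) and the failure of Case 2, at most one member of $K$ covers a demand of $P_u$. Since $w(P_u)>2\mu$ and $w(P_u\setminus E(K))\le\mu$, there is such a member $f$, and $w(P_u\cap E(f))>\mu$. Matched centers have load at most $\mu$, so $f$ is unmatched. Put $f_u=f$, and note that $f$ becomes blocked. As $u$ had maximum load, the new load of $f$ is at most
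\[
w(P_u)-w(P_u\cap E(f))=w(P_u\setminus E(K)).
\]
No other member of $K$ loses a pending demand. This completes the induction.

At the end, an unmatched $f\in K$ would have $w(E(f))\le2\mu$ by (iii), which is Case 1. So all of $K$ is matched, and $|S|=|K|\le\ell$. The sets $P$ and $P_u$ are pairwise disjoint, so (ii) gives
\[
w(P)\le w(P\setminus E(K))+\sum_{u\in S}w(P_u\setminus E(K))\le\unc(K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:costs}]
Let $K$ minimize $\unc(K)$ subject to $|K|\le k$, and put $U=\unc(K)$. By~\eqref{eq:reduce}, it suffices to find $S$ with $|S|\le k$ and $\unr(S)\le(1+\eps)U$. By trying $0$ and a geometric sequence of values, we may assume that we know $\mu$ with $\eps U/8\le\mu\le\eps U/4$.

We first show that a bounded number of guesses makes the instance sparse. Maintain sets $Z\subseteq F$ and $Q\subseteq K$, initially empty, and let $E'=E\setminus E(Z\cup Q)$. While some center $i$ covers weight more than $\mu$ of $E'\setminus E(K)$, do the following. Let $Y=E'\cap E(i)\cap E(K)$, and add $i$ to $Z$. If $Y$ is nonempty, also add to $Q$ a member of $K$ that covers the first demand of $Y$. By Fact~\ref{fact}, that member reaches all of $Y$.

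It follows that $Q$ always reaches every demand of $E(K)\setminus E'$. Each round removes weight more than $\mu$ from $E'\setminus E(K)$, so there are at most $8/\eps$ rounds, and none if $U=0$. At the end, no demand of $E'$ is covered by $Q$, and the instance with demands $E'$ is $\mu$-sparse for $K\setminus Q$. Apply Lemma~\ref{lem:sparse} to it with $\ell=k-|Q|$, and let $S'$ be the output. Then $S=Q\cup S'$ has at most $k$ centers, and
\[
\unr(S)\le w\big((E\setminus E')\setminus E(K)\big)+w\big(E'\setminus E(K)\big)+4\mu=U+4\mu\le(1+\eps)U .
\]

The algorithm tries all $|F|^{O(1/\eps)}$ pairs of sets $Z,Q\subseteq F$ of size at most $8/\eps$ with $|Q|\le k$. Among the resulting sets of at most $k$ centers, it returns one with the least unreached weight.
\end{proof}

\end{document}
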